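# Global attractors and growth of perturbations in doubly coupled quintessence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider quintessence with exponential couplings $Q_M$ to cold dark matter and $Q_A$ to a vector field. For all couplings we prove that every expanding Bianchi type I solution with comoving matter and radiation converges to a scaling solution, selected by a minimum principle. No axial symmetry is assumed, and the vector may have both electric and magnetic parts. At large vector coupling only one of the four cosmic histories found earlier is generic. In the original axisymmetric model we bound the shear at all times. Finally, we solve for inhomogeneous perturbations exactly in a $\Lambda$CDM limit. During an anisotropic matter epoch, density perturbations excite a mode that is amplified by about $\exp(3.19\sqrt{|Q_AQ_M|})$, however small the shear is.

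## Introduction

A scalar field that drives the present acceleration need not be isolated from the rest of the dark sector. Dimensional reduction suggests both a conformal coupling to matter, as in coupled quintessence [3], and a coupling $f^2(\phi)F^2$ to a vector, as in anisotropic inflation [4]. Thorsrud, Mota and Hervik combined the two into Doubly Coupled Quintessence (DCQ) [1,2]. For an axisymmetric metric and a purely electric field they found the scaling solutions and their linear stability. They identified a strong vector coupling regime with four nearly isotropic cosmic histories, and left inhomogeneous perturbations open.

Linear stability of the inflationary model has been studied for more general homogeneous data [5,6]. Global results exist for a magnetic field or a $p$-form with one fluid [7,8], and for exponential potentials in isotropic universes [9]. Our monotone function is of the Hamiltonian type explained in Ref. [10], and our minimum principle parallels the convex hull criterion of Ref. [9]. For inflationary perturbations, an imaginary sound speed and exponential growth at large vector energy were found in effective descriptions [11,12]. Strongly mixed two-scalar inflation has recently been solved exactly [13,14].

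Here we replace the local analysis of DCQ by a global one, in a larger phase space and for all parameters. We then control the shear between the fixed points and compute the perturbations sourced by dark matter. To our knowledge these results are new. The background results hold at finite couplings, while the perturbations are solved in the limit $|Q_A|\to\infty$ with $Q_AQ_M$ and $\lambda Q_A$ fixed.

## Dynamical system

In reduced Planck units the Lagrangian is

$$\mathcal L=\tfrac12R-\tfrac12(\nabla\phi)^2-V-\tfrac14f^2F_{\mu\nu}F^{\mu\nu}+\mathcal L_M(e^{2Q_M\phi}g_{\mu\nu},\Psi_i),\tag{1}$$

with $V=V_0e^{\lambda\phi}\ge0$ and $f=e^{Q_A\phi}$. The fields $\Psi_i$ are comoving dust and radiation. We take the general Bianchi type I metric $ds^2=-dt^2+h_{ij}(t)dx^idx^j$, with $\det h=a^6$, $a=e^\alpha$ and $H=\dot\alpha>0$.

Maxwell's equations make $a^3f^2E^i$ and $a^3B^i$ constant. The momentum constraint makes them parallel, say to $\partial_1$. Hence $\rho_E\propto f^{-2}h_{11}a^{-6}$ and $\rho_B\propto f^2h_{11}a^{-6}$. With $\rho_A=\rho_E+\rho_B$ and $n^i$ the unit vector along $\partial_1$, the shear obeys

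$$\frac{d}{dt}(a^3\sigma^i{}_j)=a^3\rho_A\left(\tfrac23\delta^i_j-2n^in_j\right).\tag{2}$$

The entries of $a^3\sigma^i{}_j$ below the diagonal are therefore constant. A linear change of coordinates fixing $\partial_1$ sets $\sigma^3{}_1=0$.

Write $h=U^TU$, where $U$ is upper triangular with diagonal entries $e^{\alpha+\beta_i}$, and put $\beta_1=-2\beta$, $\beta_{2,3}=\beta\pm\sqrt3\beta_-$. The orthonormal shear $\hat\sigma=U\sigma U^{-1}$ is symmetric, with $\hat\sigma_{ii}=\dot\beta_i$, $\hat\sigma_{31}=0$ and

$$\rho_1\equiv\hat\sigma_{21}^2\propto a^{-6}e^{2(\beta_2-\beta_1)},\qquad \rho_2\equiv\hat\sigma_{32}^2\propto a^{-6}e^{2(\beta_3-\beta_2)}.$$

In this frame (2) acquires the term $a^3[\dot UU^{-1},\hat\sigma]$, whose diagonal is $2a^3(\rho_1,\rho_2-\rho_1,-\rho_2)$. The field equations become

$$\begin{aligned}
\ddot\beta+3H\dot\beta&=\tfrac23\rho_A-\rho_1,\qquad \ddot\beta_-+3H\dot\beta_-=(2\rho_2-\rho_1)/\sqrt3,\\
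\ddot\phi+3H\dot\phi&=-\lambda V-Q_M\rho_m+2Q_A(\rho_E-\rho_B),\\
\dot H+3H^2&=V+\tfrac12\rho_m+\tfrac13(\rho_r+\rho_A).
\end{aligned}\tag{3}$$

The off-diagonal shear thus acts as two extra energy components.

Let a prime denote $d/d\alpha$, and define $X=\phi'$, $\Sigma=\beta'$, $\Sigma_-=\beta_-'$ and $u=(X/\sqrt6,\Sigma,\Sigma_-)$. For $i\in\{V,m,r,E,B,1,2\}$ put $\Omega_i=\rho_i/3H^2$, where $\rho_V=V$. Each density obeys $\rho_i'=6(\gamma_i-1)\rho_i$ with an affine function $\gamma_i(u)=c_i-b_i\cdot u$:

$$\begin{gathered}
\gamma_V=1+\tfrac16\lambda X,\qquad \gamma_m=\tfrac12+\tfrac16Q_MX,\qquad \gamma_r=\tfrac13,\\
\gamma_{E,B}=\tfrac13(1-2\Sigma\mp Q_AX),\qquad \gamma_1=\Sigma+\Sigma_-/\sqrt3,\qquad \gamma_2=-2\Sigma_-/\sqrt3 .
\end{gathered}\tag{4}$$

With $c=\sum c_i\Omega_i$ and $b=\sum b_i\Omega_i$ we have $H'/H=3(c-1)$. Equations (3) and the Friedmann constraint take the form

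$$u'=3(b-cu),\qquad \Omega_i'=6\,(\gamma_i(u)-c)\,\Omega_i,\qquad |u|^2+\sum\Omega_i=1.\tag{5}$$

The phase space is compact, so solutions exist for all $\alpha$.

Let $S$ be the set of components present in a given solution. Call a fixed point $(u_*,\Omega^*)$ *dominant* if it contains only components from $S$, has $c_*>0$, and satisfies $\gamma_i(u_*)\le c_*$ for all $i\in S$.

**Result 1.** *Let $\lambda,Q_A,Q_M$ be arbitrary. Suppose that radiation is present or, more generally, that $\max_{i\in S}\gamma_i>0$ on $|u|\le1$. Then*

$$\frac{\max_{i\in S}\gamma_i(u)}{\sqrt{1-|u|^2}}\tag{6}$$

*has a unique minimizer $u_*$, and every dominant fixed point has $u=u_*$. Every solution with components $S$ converges to a dominant fixed point. If the vectors $(c_i,b_i)$ with $\gamma_i(u_*)=c_*$ are linearly independent, the limit is the same for all these solutions.*

We first construct a dominant fixed point. The function (6) diverges as $|u|\to1$, so it has a minimizer $u_*$. Set $c_*=\max_S\gamma_i(u_*)$. Zero lies in the convex hull of the gradients of those $\gamma_i/\sqrt{1-|u|^2}$ that attain the maximum, since otherwise some direction would lower all of them. So there are weights $\nu_i\ge0$ on these components with

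$$\sum\nu_i=1,\qquad \sum\nu_ib_i=\frac{c_*u_*}{1-|u_*|^2}.$$

For $\Omega_i^*=(1-|u_*|^2)\nu_i$, using $c_i=c_*+b_i\cdot u_*$, this gives

$$\sum\Omega_i^*\,(c_i,b_i)=c_*\,(1,u_*).\tag{7}$$

Hence $(u_*,\Omega^*)$ is a dominant fixed point.

Now take any dominant fixed point. It obeys (7), and we define $\nu_i=\Omega_i^*/(1-|u_*|^2)$ and

$$L=\ln\frac{(1-u_*\cdot u)^2}{(1-|u|^2)(1-|u_*|^2)}+\sum_{\nu_i>0}\nu_i\ln\frac{\nu_i(1-|u|^2)}{\Omega_i}.\tag{8}$$

The first term is nonnegative because

$$\Delta\equiv(1-u_*\cdot u)^2-(1-|u|^2)(1-|u_*|^2)=(1-|u_*|^2)|u-u_*|^2+[u_*\cdot(u-u_*)]^2 .$$

The second is the relative entropy of the probability vectors $\nu_i$ and $\Omega_i/(1-|u|^2)$. Thus $L\ge0$, with equality only at the fixed point. From (5) and (7),

$$(1-u_*\cdot u)'=-3c\,(1-u_*\cdot u)+3\sum\gamma_i(u_*)\Omega_i,\qquad \sum\nu_i\gamma_i(u)=c_*\frac{1-u_*\cdot u}{1-|u_*|^2}.$$

The factors $1-|u|^2$ cancel in (8), and we obtain

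$$L'=-\frac{6}{1-u_*\cdot u}\left[\frac{c_*\Delta}{1-|u_*|^2}+\sum_{i\in S}\big(c_*-\gamma_i(u_*)\big)\Omega_i\right]\le0.\tag{9}$$

The right-hand side is smooth on the compact phase space. Along a solution it is therefore uniformly continuous as well as integrable, so it tends to zero. It follows that $u\to u_*$, and that $\Omega_i\to0$ whenever $\gamma_i(u_*)<c_*$. Since $u$ has only one limit, $u_*$ is unique.

As $u''$ is bounded, also $u'\to0$. At any accumulation point we then have $b=cu_*$ and $c-b\cdot u_*=c_*(1-|u_*|^2)$, so $c=c_*$. Such a point is itself a dominant fixed point. Following the usual entropy argument for reaction networks [15], we build $L$ on this point. That function is monotone and tends to zero along a sequence, so the whole solution converges. Linear independence makes the solution of (7) unique, which completes the proof.

For each component absent from a fixed point, $6(\gamma_i(u_*)-c_*)$ is an eigenvalue. Hence any fixed point with $c_*>0$ and no unstable direction is dominant, and the local stability results of Refs. [1,2] become global within their setting. Result 1 also covers the inflationary model [4] for $\lambda^2<6$. Uncoupled baryons can be added as a component with $\gamma=\frac12$.

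## Cosmology

We now consider the region

$$|Q_A|\ge2\max(|\lambda|,|Q_M|),\qquad Q_A\neq0,\tag{10}$$

which contains the strong vector coupling regime of Ref. [1]. Put $q=|Q_AQ_M|$, $p=|\lambda Q_A|$ and $[y]_+=\max(y,0)$. We call a solution generic if both $\rho_E$ and $\rho_B$ are nonzero. Its initial shear is arbitrary.

If $V=\rho_m=0$, the point $\Omega_r=1$ is dominant. Equation (7) then forces $\Omega_E=\Omega_B=0$ in the limit, so the radiation epoch is isotropic. The later epochs are as follows.

**Result 2.** *Assume (10). Every generic solution with $V=0$ and $\rho_m>0$ converges to one axisymmetric fixed point, with shear $\Sigma_m$. Every generic solution with $V>0$ converges to one axisymmetric, accelerating fixed point, with $\Omega_m=\Omega_r=0$ and shear $\Sigma_V$. Here*

$$\Sigma_m=\frac{[2Q_M^2+4q-1]_+}{4+Q_M^2+5q+6Q_A^2},\qquad \Sigma_V=\frac{2\,[\lambda^2+2p-4]_+}{8+\lambda^2+8p+12Q_A^2}.\tag{11}$$

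To see this, let $F=m$ or $V$, with $Q_F=Q_M$ or $\lambda$ respectively. The reflection $\phi\to-\phi$ reverses all three couplings, while $E\leftrightarrow B$ reverses only $Q_A$. So we may take $Q_A>0$ and $Q_F\ge0$. With only $F$ and $E$ present and $\Sigma_-=0$, (7) reads

$$\Omega_E=\tfrac32c_*\Sigma,\qquad c_F\Omega_F=c_*(1-\tfrac12\Sigma),\qquad X=3Q_A\Sigma-(1-\tfrac12\Sigma)\,Q_F/c_F,\tag{12}$$

where $c_*=\gamma_F$. On substituting $X$, the difference

$$6(\gamma_F-\gamma_E)=6c_F-2+4\Sigma+(Q_F+2Q_A)X$$

becomes an increasing affine function of $\Sigma$. The values (11) are the positive parts of its root. Thus $\gamma_E\le c_*$, with equality if $\Omega_E\neq0$, and the Friedmann constraint follows from (7). In either case

$$0\le-X\le\frac{6c_F-2+4\Sigma}{Q_F+2Q_A}.$$

It remains to compare $c_*$ with the other components.

- For $F=m$ we have $\Sigma\le2Q_M/(Q_M+3Q_A)\le\frac27$, and hence $c_*\ge\frac37$.
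- For $F=V$ we have $\Sigma\le2\lambda/(\lambda+6Q_A)\le\frac2{13}$, and hence $c_*\ge\frac{11}{13}$ and $\gamma_m\le\frac9{13}$.

In both cases $\gamma_r=\frac13$, $\gamma_1=\Sigma$ and $\gamma_2=0$ lie below $c_*$. So does $\gamma_B$, which is less than $\gamma_E$ if $X<0$ and equals $\frac13$ if $X=0$. The point is dominant and Result 1 applies. Acceleration is the condition $c_*>\frac23$.

These fixed points, and the duality $Q_A\to-Q_A$, appear in Ref. [2]. What changes is which point the universe reaches. For a purely electric field an epoch can be isotropic because $Q_AQ_M$ or $\lambda Q_A$ is negative, and this yields four histories of comparable weight [1]. By (11), any magnetic seed removes the dependence on signs. Whenever $q>\frac14$ and $p>2$, the attractors of the three epochs are

$$(\text{isotropic radiation})\to(\text{anisotropic matter})\to(\text{anisotropic dark energy}).\tag{13}$$

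By continuous dependence on the data, a generic solution passes arbitrarily close to the first two if its initial $\Omega_m$, and then its initial $\Omega_V$, are chosen small enough.

Both examples of Ref. [1] are affected. For $(\lambda,Q_A,Q_M)=(0.1,-10^3,-10^{-2})$ the isotropization is temporary for generic data, and $\Sigma\to3.3\times10^{-5}$. For $(2.2,-10^2,-3.3)$ the state with 30% matter is temporary, and $\Omega_m\to0$, $\Sigma\to7.2\times10^{-3}$.

Fixed points say nothing about the shear during the transitions, where the fields may overshoot. To control it, define

$$K=\max(|\lambda|,2|Q_M|),\qquad \varepsilon=1-\Omega_V-\Omega_m-\Omega_r,\qquad Y=3Q_A\Sigma-X.$$

**Result 3.** *For all couplings and all solutions, the region $\varepsilon\le3K^2/16$ is forward invariant. In the axisymmetric electric model so is $|Y|\le K$. A solution of that model which starts in both regions obeys, at all later times,*

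$$|\Sigma|\le\Big(1+\frac3{\sqrt8}\Big)\frac{K}{3|Q_A|}\le0.69\,\frac{\max(|\lambda|,2|Q_M|)}{|Q_A|}.\tag{14}$$

Indeed, summing (5) over $V,m,r$ gives

$$\varepsilon'=-(4\Omega_V+\Omega_m)\varepsilon-X(\lambda\Omega_V+Q_M\Omega_m)-2(1-\varepsilon)(\varepsilon-\Omega_E-\Omega_B).$$

The last term is at most $-(\Omega_V+\Omega_m)X^2/3$. Using $|Q_FX|-X^2/3\le\frac34Q_F^2$ we get

$$\varepsilon'\le(4\Omega_V+\Omega_m)\left(\tfrac3{16}K^2-\varepsilon\right).$$

In the axisymmetric electric model the vector drops out of

$$Y'=-3cY+3(\lambda\Omega_V+Q_M\Omega_m),$$

and $|\lambda\Omega_V+Q_M\Omega_m|\le Kc$. This proves both invariances, and (14) follows from $X^2\le6\varepsilon$.

For $K>0$ the two regions contain a neighbourhood of the radiation point. At large $|Q_A|$ the larger value in (11) is asymptotic to $K/3|Q_A|$, so (14) exceeds it by a factor of only about 2.06.

## Perturbations

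Let $|Q_A|\to\infty$ with $p$ and $q$ fixed. This is a $\Lambda$CDM limit in the sense of Ref. [1], with $\Sigma=O(Q_A^{-2})$. By duality we may take the background to be electric. In terms of $\psi=Q_A\phi$ and $\mathcal F=Q_AF$, Maxwell's equations keep their form, and

$$-\Box\psi=\mathcal S\equiv-\tfrac12f^2\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}-q\rho_m-pV.$$

The fields $\psi$ and $\mathcal F$ enter the Einstein and dust equations only at order $Q_A^{-2}$.

In synchronous gauge each Fourier mode obeys linear ordinary differential equations whose coefficients are continuous at $Q_A^{-2}=0$. The constraints have full rank for $k\ne0$. Each solution below is therefore a limit of solutions of the full linearized equations, uniformly on compact time intervals.

We perturb the anisotropic matter solution ($q>\frac14$) and dark energy solution ($p>2$). By (11) and (12), their limits in conformal time $\eta$ have $a\propto|\eta|^n$, $f\propto|\eta|^{1-n}$ and $4a^2Q_A^2\rho_E=\mu^2/\eta^2$, where

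$$n=2,\ \ \mu^2=24q-6\quad(\text{matter}),\qquad n=-1,\ \ \mu^2=6p-12\quad(\text{dark energy}).\tag{15}$$

Write the limiting metric as $a^2[-(1+2\Phi)d\eta^2+(1-2\Phi)d\mathbf x^2]$ and put $x=k|\eta|$. In the matter epoch we keep the growing mode, with $\Phi$ constant and $\delta\rho_m/\rho_m=-(2+x^2/6)\Phi$. In the dark energy epoch $\Phi=0$.

Let $\mathbf E,\mathbf B$ be the coordinate components of $\mathcal F$, and $\mathbf D=f^2(1-2\Phi)\mathbf E$. To first order

$$\nabla\cdot\mathbf D=0,\qquad\partial_\eta\mathbf D=f^2\,\nabla\times\mathbf B,\qquad\partial_\eta\mathbf B=-\nabla\times\mathbf E.$$

Let $\theta\in(0,\pi/2]$ be the angle between $\mathbf k$ and the axis of $\mathbf D$. The part of $\delta\mathbf D$ orthogonal to both decouples. Define $d=\mathbf D\cdot\delta\mathbf D/|\mathbf D|^2$ and $s=\delta\psi-\Phi$, so that

$$\delta\mathbf E=f^{-2}(\delta\mathbf D-2s\mathbf D),\qquad \delta\rho_E/\rho_E=2(d-s+\Phi).$$

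The source of $\delta\psi$ is $a^2(2\Phi\mathcal S+\delta\mathcal S)$. In the matter epoch $a^2\mathcal S=-3/\eta^2$ and $a^2\rho_m=12/\eta^2$. With primes now denoting derivatives with respect to the argument, we find

$$\begin{aligned}
d''+\frac{2(n-1)}{x}d'+d&=2s\sin^2\theta,\\
x^2s''+2nxs'+(x^2+\mu^2)s&=\mu^2d+[2\mu^2+(2q-1)x^2]\,\Phi.
\end{aligned}\tag{16}$$

First let $\Phi=0$. Put $g=\sqrt2\,\mu\sin\theta$, $w=\mu x^{n-1}d$ and $v=(g/\mu)x^ns$. Then

$$w''+\Big(1-\frac{\ell(\ell+1)}{x^2}\Big)w=\frac gx\,v,\qquad v''+\Big(1+\frac{\mu^2-2}{x^2}\Big)v=\frac gx\,w,\tag{17}$$

with $\ell=0$ for matter and $\ell=2$ for dark energy. Without mixing, the regular solution is $w=\hat\jmath(x)\equiv xj_\ell(x)$, and its wave energy $\mathcal E=v^2+v'^2+w^2+w'^2$ tends to 1 as $x\to\infty$.

**Result 4.** *Let $\tau^2=\mu^2-\frac94$ and $\kappa=\frac34+\frac\ell2$. The solution of (17) with $w\simeq\hat\jmath(x)$ and $v=O(x^{\ell+2})$ as $x\to0$ has $\mathcal E\to T_\ell^2$ as $x\to\infty$, where*

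$$T_\ell=\frac{G(0)}{G(g)},\qquad G(g)=\Big|\Gamma\Big(\kappa+\frac{i(g+\tau)}2\Big)\,\Gamma\Big(\kappa+\frac{i(g-\tau)}2\Big)\Big|.\tag{18}$$

The function $T_0^2$ also occurs as the power spectrum enhancement in two-scalar inflation, Eq. (34) of Ref. [13]. Integral transforms are applied to that problem in Refs. [13,14]. We give a direct derivation that also handles the dark matter source.

With $P=v/x$, (17) reads $\mathcal Dw=gP$ and $\mathcal NP=gw$, where

$$\mathcal D=\partial_x^2+1-\ell(\ell+1)/x^2,\qquad \mathcal N=x^2\partial_x^2+2x\partial_x+x^2+\mu^2-2.$$

So it suffices to solve $\mathcal D\mathcal NP=g^2P$. On the kernel $\hat\jmath(xz)$, the operator $\mathcal D$ acts as $1-z^2$, and $\mathcal N$ acts as

$$\mathcal M=-\partial_z(1-z^2)\partial_z+\ell(\ell+1)/z^2+\mu^2-2.$$

Let $y(z)$ solve $(1-z^2)\mathcal My=g^2y$ and be bounded at $z=0$. The exponents at $z=1$ are $\pm ig/2$, so $y$ and $(1-z^2)y'$ are bounded there too. For smooth $\varphi=O(z^{\ell+1})$, integration by parts gives

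$$\int_0^1y\,\big\{\mathcal M[(1-z^2)\varphi]-g^2\varphi\big\}\,\mathrm dz=y(0)\,\varphi'(0).\tag{19}$$

Taking $\varphi=\hat\jmath(xz)$ shows that $P=\int_0^1y\,\hat\jmath(xz)\,\mathrm dz$ is a solution if $y(0)=0$. The equation for $y$ is hypergeometric in $z^2$, and the required real solution is

$$y=z^{\ell+1}(1-z^2)^{ig/2}\,{}_2F_1\Big(\kappa+\tfrac{i(g+\tau)}2,\ \kappa+\tfrac{i(g-\tau)}2;\ 2\kappa;\ z^2\Big).$$

As $x\to0$ we have $w=\mathcal NP/g\simeq w_0\,\hat\jmath(x)$. Termwise integration and Gauss's summation theorem give

$$w_0=\frac{4\kappa^2+\tau^2}{g}\int_0^1z^{\ell+1}y\,\mathrm dz=\frac{2\,\Gamma(2\kappa)\,|\Gamma(1+ig/2)|^2}{g\,G(0)}=\frac{\pi\,\Gamma(2\kappa)}{G(0)\sinh(\pi g/2)}.\tag{20}$$

For $x\to\infty$, split the integral with a smooth cutoff. Near $z=0$, $y$ is $z^{\ell+1}$ times an even analytic function. Repeated integration by parts with $x^2\hat\jmath=[-\partial_z^2+\ell(\ell+1)/z^2]\hat\jmath$ shows that this part decays faster than any power. Near $z=1$ the hypergeometric connection formula gives

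$$y\simeq2\,\mathrm{Re}\big[C(1-z)^{ig/2}\big],\qquad |C|=\Gamma(2\kappa)\,|\Gamma(ig)|/G(g).$$

An endpoint singularity $(1-z)^{i\nu}$ contributes $\Gamma(1+i\nu)(ix)^{-1-i\nu}e^{ix}$ to a Fourier integral, followed by a series in $1/x$ [16]. The series may be differentiated, since the derivatives are integrals of the same type. Hence

$$v\simeq\mathrm{Im}\sum_\pm C_\pm x^{\pm ig/2}e^{ix},\qquad w\simeq\mathrm{Im}\sum_\pm(\mp C_\pm)x^{\pm ig/2}e^{ix},$$

with $|C_\pm|=|C\,\Gamma(1+ig/2)|\,e^{\mp\pi g/4}$. It follows that

$$\mathcal E\to2\left(|C_+|^2+|C_-|^2\right)=\left[\frac{\pi\,\Gamma(2\kappa)}{G(g)\sinh(\pi g/2)}\right]^2.$$

Dividing by $w_0^2$ proves (18).

For $\mu\to\infty$ at fixed $\theta\ne\pi/4$, Stirling's formula gives

$$T_\ell\simeq|\cos2\theta|^{-(2\ell+1)/4}\exp\Big(\frac{\pi\mu}2\big[\sqrt2\sin\theta-1\big]_+\Big).\tag{21}$$

Modes more than $45^\circ$ from the axis are exponentially amplified. This agrees with the sound speed $c_s^2=\cos2\theta$ found for inflation [12].

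In the dark energy epoch $x$ decreases with time and $d$ freezes, with $x^2w\to3w_f$ for some constant $w_f$. The conserved Wronskian with the solution of Result 4 equals $w_f$. Evaluating it at $x\to\infty$ gives $|w_f|\le T_2\sqrt{\mathcal E(\infty)}$, with equality for the incoming wave with coefficients $iC_\pm$. That wave exists because $v\pm w$ obey Coulomb equations up to integrable terms. Thus $T_2$ is exactly the largest amplification in this epoch.

In the matter epoch the amplified mode needs no separate seed. The solutions of (16) that are bounded at $x=0$ are labelled by $\Phi$ and the initial flux perturbation $d_0=d(0)$, and they have $s(0)=d_0+2\Phi$.

**Result 5.** *Fix $\chi=\cos2\theta<0$ and let $\mu$ be large. Each such solution is the sum of two terms. The first has $|s|=O(\mu^4)|\Phi|$ uniformly in $x$. The second is $\mu(d_0-d_*)$ times the solution of Result 4, where*

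$$d_*=-\Big[\frac{(1-\chi)(1-4\chi)}{2\chi^2}+O(\mu^{-2})\Big]\Phi.\tag{22}$$

To prove this, put

$$P=x[s-(2q-1)\Phi],\qquad J=[2-(2q-1)\chi]\Phi.$$

Then (16) is equivalent to $\mathcal D\mathcal NP=g^2P+\mu^2Jx$. By (19) a particular solution is

$$P=\mu^2J\int_0^1y_e\sin(xz)\,\mathrm dz,$$

where $y_e$ solves the equation for $y$ with $y_e(0)=1$ and $y_e'(0)=0$.

With $z=\tanh\xi$ that equation is $y_{\xi\xi}+\omega^2y=0$, where $\omega^2=g^2-(\mu^2-2)\,\mathrm{sech}^2\xi$ is positive and increasing. So $y^2+y_\xi^2/\omega^2$ does not increase, and $|y_e|\le1$. This gives $|P/x|\le\mu^2|J|/2$, which is the stated bound.

To find the initial value, write the bracket in (19) as $\mu^2(\chi-z^2)\varphi+\mathcal B\varphi$, with

$$\mathcal B\varphi=-\big[(1-z^2)\big((1-z^2)\varphi\big)'\big]'-2(1-z^2)\varphi.$$

Choose $\varphi=\sum_{j=0}^2\mu^{-2j-2}\varphi_j$, where $\varphi_0=z/(\chi-z^2)$ and $\varphi_{j+1}=-\mathcal B\varphi_j/(\chi-z^2)$. The bracket becomes $z+O(\mu^{-6})$, so

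$$\mu^2\int_0^1z\,y_e\,\mathrm dz=\frac1\chi+\frac{6(1-\chi)}{\chi^3\mu^2}+O(\mu^{-4}).$$

Since $J/\mu^2=-[\chi/12+O(\mu^{-2})]\Phi$, the value $d_*=s(0)-2\Phi$ of this particular solution is (22). The remainder solves (17) and has $d(0)=d_0-d_*$, as claimed.

The fraction in (22) is at least 5. The amplified mode is therefore present for an initially unperturbed flux, and for any fixed ratio $|d_0/\Phi|<5$.

Its growth is essentially complete at $x=2\mu$. Write (17) as $\mathbf v''=-W\mathbf v$ with $\mathbf v=(v,w)$. For $x\ge2\mu$ the eigenvalues of $W$ lie in $[1-1/\sqrt2,\,2]$, and $\int_{2\mu}^\infty\|W'\|\,\mathrm dx<1$. By Gronwall's inequality, $|\mathbf v'|^2+\mathbf v\cdot W\mathbf v$ changes there by at most a constant factor. The perturbation thus reaches a size of order $T_0|d_0-d_*|/\mu$.

For $\theta=\pi/2$ we have $\ln T_0\simeq\pi(\sqrt2-1)\sqrt{6q}\approx3.19\sqrt q$. This gives $T_0\approx2\times10^4$ at $q=10$, the value in the first example of Ref. [1], and $T_0\approx7\times10^{13}$ at $q=100$. As an order-of-magnitude estimate, take $|d_0-d_*|\sim10^{-4}$ and an anisotropic matter epoch spanning a factor of about $10^3$ in $a$. The vector then stays nearly homogeneous only if

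$$|Q_AQ_M|\lesssim15.\tag{23}$$

This limits the product of the couplings, whereas the microwave background bound $|Q_M/Q_A|\lesssim10^{-5}$ of Refs. [1,2] limits their ratio. Condition (23) marks the breakdown of the homogeneous description and is not by itself an observational exclusion. The nonlinear outcome of the instability, and the size of the corrections to (18) at finite $Q_A$, remain open.
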